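# Short Proofs of Ehrenfeucht–Fraïssé Theorems in Semiring Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brinke, Grädel, and Mrkonjić introduced homomorphism games to characterise first-order equivalence up to a given quantifier rank on lattice semirings. We give a short, self-contained proof of their theorem. One induction, whose step is an exchange of quantifiers, yields soundness and completeness together, on finite and infinite lattices alike. The exchange is achieved by multiplying separating formulae. The same device gives a short proof of their other exact characterisation, by bijection games on $\mathbb N$ and $\mathbb N[X]$, and extends it to subsemirings of integral domains of characteristic zero.

For interpretations that take infinitely many values, the theorem on homomorphism games is false as originally stated. We refute both directions in that case, and give a modified game that is sound and complete on all completely distributive lattices.

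## 1 Introduction

*Semiring semantics* grew out of the provenance analysis of database queries by Green, Karvounarakis, and Tannen [9], and was extended to full first-order logic by Grädel and Tannen [8]. A formula receives a value in a semiring, which may record an access level, a cost, or a number of proofs. Two interpretations are *$m$-equivalent*, written $\equiv_m$, if they give the same value to every formula of quantifier rank at most $m$. Grädel and Mrkonjić [7] asked whether such equivalences can be captured by games.

Brinke, Grädel, and Mrkonjić [3] studied this question systematically. A game is *sound* if a win for Duplicator implies $m$-equivalence, and *complete* if the converse holds. They showed that the usual Ehrenfeucht–Fraïssé games have both properties only on the Boolean semiring $\mathbb B$. Their main theorem provides a replacement for lattice semirings, the *homomorphism game*. It comes in three versions, which we state together. The notions involved are defined in Sections 2 and 3.

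**Theorem 1.** *Let $\pi_A,\pi_B$ be interpretations in a lattice semiring $\mathcal S$, and assume one of the following.*

- *(a) $\mathcal S$ is finite, and $\mathcal P$ consists of the sets $P_s=\{t : s\not\le t\}$ for $+$-indecomposable $s$.*
- *(b) $\pi_A$ and $\pi_B$ take finitely many values, for instance because they are finite, and $\mathcal P$ consists of all prime ideals of $\mathcal S$.*
- *(c) $\mathcal P=\{h^{-1}(0):h\in H\}$ for a separating set $H$ of homomorphisms $\mathcal S\to\mathbb B$ that preserve the sums and products evaluating quantifiers.*

*Then, for all $\bar a\in A^n$, $\bar b\in B^n$ and $m\in\mathbb N$, the following are equivalent:*

1. *Duplicator wins $HG_m(\mathcal P,\pi_A,\bar a,\pi_B,\bar b)$;*
2. *$\pi_B\llbracket\chi^{m,P}_{\pi_A,\bar a}(\bar b)\rrbracket\notin P$ and $\pi_A\llbracket\chi^{m,P}_{\pi_B,\bar b}(\bar a)\rrbracket\notin P$ for every $P\in\mathcal P$;*
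3. *$(\pi_A,\bar a)\equiv_m(\pi_B,\bar b)$.*

The games in (a) and (b) are called $HG^f_m$ and $HG^\infty_m$ in [3]. In (c), the restriction to lattice semirings loses nothing, since $H$ embeds $\mathcal S$ into a power of $\mathbb B$.

The hypothesis on values in (b) is absent from the arXiv version of [3], to which all our comments refer. The proof given there needs some such hypothesis, because the homomorphism associated with a prime ideal need not preserve infinite sums and products. Without it, the statement is false on *every* infinite complete lattice semiring. Appendix A proves this and repairs the game.

The second exact characterisation in [3] concerns a variant of Hella's bijection game [11] on $\mathbb N$ and $\mathbb N[X]$. We obtain it in a more general form.

**Theorem 2.** *Let $\mathcal S$ be a subsemiring of an integral domain of characteristic zero, and let $\pi_A,\pi_B$ be finite $\mathcal S$-interpretations. Duplicator wins $BG_m(\pi_A,\bar a,\pi_B,\bar b)$ if, and only if, $(\pi_A,\bar a)\equiv_m(\pi_B,\bar b)$.*

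In [3], completeness is obtained in both cases by constructing formulae that describe an interpretation. We show directly that the logic obeys the recursion of the game. For this it suffices to separate an element from all its competitors at once, which is done by multiplying formulae that separate it from one competitor each. The table shows what this replaces.

| Step | In [3] | Here |
|---|---|---|
| One-sided game | A soundness result for fully idempotent semirings, and a completeness theorem for $\mathbb B$ via characteristic formulae | One chain of equivalences (Proposition 6) |
| Transfer from $\mathbb B$ to $\mathcal S$ | Fundamental Property and a reduction lemma | We argue with the values in $\mathcal S$ directly |
| Separation of values | Two constructions, one citing Stone's representation theorem | One lemma, proved in full; the two games coincide on finite lattices |
| Bijection game on $\mathbb N$ | Radix encoding, a power-sum lemma, and iterated exponents | One interpolation polynomial |
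| Bijection game on $\mathbb N[X]$ | An encoding of polynomials by numbers | The same polynomial |

Our tools are classical. Conjoining separating formulae is familiar from Hennessy and Milner [12]. On Boolean structures, the one-sided game is Stolboushkin's game for positive logic [14], whose correctness is proved by Kuperberg [13]. Lemmas 7 and 8 are standard facts due to Stone [15] and Birkhoff [2]. The polynomial in Section 4 expresses the linear independence of characters [1], and Dvořák [6] and Grohe [10] use similar interpolation to relate counting logics to homomorphism counts. We prove what we need of these results.

## 2 Semiring semantics

Semirings are commutative and satisfy $0\ne1$. A *lattice semiring* is a bounded distributive lattice with join as $+$ and meet as $\cdot$. A nonzero element $s$ is *$+$-indecomposable* if $s=r+t$ implies $s\in\{r,t\}$. A set of homomorphisms is *separating* if any two distinct elements have distinct images under one of its members.

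Fix a finite relational vocabulary. An *$\mathcal S$-interpretation* $\pi_A$ on a nonempty universe $A$ assigns a value in $\mathcal S$ to each $R\bar a$ and each $\neg R\bar a$. It is *model-defining* if exactly one value in each such pair is $0$. Our theorems do not assume this.

Formulae are in negation normal form. Equalities and inequalities count as literals and receive their truth values $0$ or $1$. The value $\pi_A\llbracket\varphi(\bar a)\rrbracket$ is computed by reading $\vee$ and $\exists$ as sums, and $\wedge$ and $\forall$ as products. Empty disjunctions and conjunctions have the values $0$ and $1$. We write $(\pi_A,\bar a)\equiv_m(\pi_B,\bar b)$ if $\pi_A\llbracket\varphi(\bar a)\rrbracket=\pi_B\llbracket\varphi(\bar b)\rrbracket$ for all $\varphi(\bar x)$ of quantifier rank at most $m$.

In a lattice semiring, infinite sums and products are suprema and infima. They exist if the lattice is complete. They also exist if the interpretation takes finitely many values, since these generate a finite sublattice containing the values of all formulae.

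**Lemma 3.** *Up to equivalence on lattice semirings, there are finitely many formulae $\varphi(x_1,\dots,x_n)$ of rank at most $m$.*

*Proof.* Each is built by $\wedge$ and $\vee$ from literals and from formulae $\exists x_{n+1}\psi$ and $\forall x_{n+1}\psi$ with $\psi$ of rank less than $m$. By induction on $m$, there are finitely many of these up to equivalence, hence finitely many disjunctive normal forms over them. ∎

On lattice semirings we may therefore form conjunctions and disjunctions of arbitrary families of such formulae, keeping one member of each equivalence class.

## 3 The homomorphism game

Throughout this section, $\mathcal S$ is a lattice semiring.

### 3.1 One-sided games and separating formulae

**Definition 4.** A set $P\subseteq\mathcal S$ with $0\in P$ and $1\notin P$ is a *prime ideal* if, for all $s,t$,
$$s+t\in P\iff s\in P\text{ and }t\in P,\qquad\quad st\in P\iff s\in P\text{ or }t\in P.\tag{$*$}$$
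It is *compatible* with an interpretation if $(*)$ extends to the sums and products by which that interpretation evaluates quantifiers.

Thus the prime ideals are the sets $h^{-1}(0)$ for homomorphisms $h\colon\mathcal S\to\mathbb B$. If an interpretation takes finitely many values, each of its sums and products has finitely many distinct terms, so every prime ideal is compatible with it.

Given $P$, write $\bar a\models\varphi$ for $\pi_A\llbracket\varphi(\bar a)\rrbracket\notin P$, and likewise $\bar b\models\varphi$ for $\pi_B\llbracket\varphi(\bar b)\rrbracket\notin P$. For compatible $P$, Definition 4 says that $\models$ obeys the classical rules for $\wedge$, $\vee$, $\exists$ and $\forall$. We say that $\varphi$ *separates* $(\bar a,\bar b)$ if $\bar a\models\varphi$ and $\bar b\not\models\varphi$.

**Definition 5.** The one-sided game $G^P_m(\pi_A,\bar a,\pi_B,\bar b)$ has $m$ rounds. In each round, Spoiler extends one of the two tuples by an element of its universe, and Duplicator extends the other. Spoiler wins if a literal separates the final pair of tuples. Otherwise Duplicator wins.

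In the *homomorphism game* $HG_m(\mathcal P,\pi_A,\bar a,\pi_B,\bar b)$, Spoiler selects some $P\in\mathcal P$ and decides whether $G^P_m(\pi_A,\bar a,\pi_B,\bar b)$ or $G^P_m(\pi_B,\bar b,\pi_A,\bar a)$ is played.

The next proposition gives soundness and completeness at once.

**Proposition 6.** *Let $P$ be compatible with $\pi_A$ and $\pi_B$. Spoiler wins $G^P_m(\pi_A,\bar a,\pi_B,\bar b)$ if, and only if, a formula of rank at most $m$ separates $(\bar a,\bar b)$.*

*Proof.* If a conjunction or disjunction separates a pair, so does one of its members. This settles $m=0$. It also shows that a separating formula of rank at most $m+1$ can be taken to be $\exists x\,\psi$ or $\forall x\,\psi$ with $\psi$ of rank at most $m$, since a literal may be given a vacuous quantifier.

Let $\psi$ range over formulae of rank at most $m$. By the induction hypothesis,
$$
\begin{aligned}
&\text{Spoiler wins }G^P_{m+1}\text{ with a first move in }A\\
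\iff{}&\text{there is an }a\text{ such that, for every }b,\text{ some }\psi_b\text{ separates }(\bar aa,\bar bb)\\
\iff{}&\text{there are }a\text{ and }\psi\text{ such that, for every }b,\ \psi\text{ separates }(\bar aa,\bar bb)\\
\iff{}&\text{some formula }\exists x\,\psi\text{ separates }(\bar a,\bar b).
\end{aligned}
$$
For the middle step take $\psi=\bigwedge_b\psi_b$, which holds at $\bar aa$ and fails at every $\bar bb$.

Dually, Spoiler wins with a first move in $B$ if, and only if, some $\forall x\,\psi$ separates $(\bar a,\bar b)$. Here one fixes $b$ and takes $\psi=\bigvee_a\psi_a$, which holds at every $\bar aa$ and fails at $\bar bb$. ∎

### 3.2 Prime ideals in lattice semirings

It remains to see that prime ideals tell all values apart. An *ideal* is a nonempty, downward closed set that is closed under $+$.

**Lemma 7.** *If an ideal $I$ omits $u$, then some prime ideal contains $I$ and omits $u$. In particular, if $u\not\le v$, then some prime ideal contains $v$ and omits $u$.*

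*Proof.* By Zorn's lemma, let $P\supseteq I$ be maximal among the ideals omitting $u$. We only have to check that $s,t\notin P$ implies $st\notin P$. By maximality, $u\le p+s$ and $u\le q+t$ for some $p,q\in P$. Then $u\le(p+s)(q+t)\le p+q+st$, so $st\notin P$. For the second claim, take $I=\{r:r\le v\}$. ∎

On finite lattices, the games $HG^f_m$ and $HG^\infty_m$ are the same game.

**Lemma 8.** *If $\mathcal S$ is finite, its prime ideals are the sets $P_s$ with $s$ $+$-indecomposable.*

*Proof.* The complement of a prime ideal $P$ is upward closed and closed under products. It thus has a least element $s\neq0$, and $P=P_s$. If $s=r+t$, then $r$ or $t$ lies outside $P$ and hence equals $s$.

Conversely, let $s$ be $+$-indecomposable. If $s\le r+t$, then $s=sr+st$, so $s\le r$ or $s\le t$. The other conditions on $P_s$ are immediate. ∎

The characteristic formulae in Theorem 1 are those of [3]. With $L$ ranging over literals, they are
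$$
\begin{aligned}
\chi^{0,P}_{\pi_A,\bar a}(\bar x)&=\bigwedge\{L(\bar x):\bar a\models L\},\\
\chi^{m+1,P}_{\pi_A,\bar a}(\bar x)&=\bigwedge_{a\in A}\exists x\,\chi^{m,P}_{\pi_A,\bar aa}(\bar x,x)\ \wedge\ \forall x\bigvee_{a\in A}\chi^{m,P}_{\pi_A,\bar aa}(\bar x,x).
\end{aligned}
$$
They play no part in soundness or completeness.

*Proof of Theorem 1.* In each of the three cases, the members of $\mathcal P$ are compatible with both interpretations, and no two distinct values lie in exactly the same members of $\mathcal P$. This is the hypothesis in (c). In (b), it follows from Lemma 7 and the remark after Definition 4. Case (a) is an instance of (b) by Lemma 8.

$(1)\Leftrightarrow(3)$: By Proposition 6, applied in both directions, (1) says that the two values of each formula of rank at most $m$ lie in the same members of $\mathcal P$. This means that they are equal.

$(1)\Leftrightarrow(2)$: We have $\bar b\models\chi^{0,P}_{\pi_A,\bar a}$ exactly when no literal separates $(\bar a,\bar b)$. We have $\bar b\models\chi^{m+1,P}_{\pi_A,\bar a}$ exactly when every $a$ has a reply $b$, and every $b$ has a reply $a$, with $\bar bb\models\chi^{m,P}_{\pi_A,\bar aa}$. These are the rules of the game, so $\bar b\models\chi^{m,P}_{\pi_A,\bar a}$ states that Duplicator wins $G^P_m(\pi_A,\bar a,\pi_B,\bar b)$. The other direction of play is symmetric. ∎

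## 4 $m$-turn bijection games

In each of the $m$ rounds of $BG_m(\pi_A,\bar a,\pi_B,\bar b)$, Duplicator names a bijection $g\colon A\to B$, and loses if there is none. Spoiler then extends the tuples by some $a$ and $g(a)$. Duplicator wins if every literal has the same value at the two final tuples.

We again multiply separating formulae. This time we first subtract a constant from each factor, so that the product vanishes on the competitors.

*Proof of Theorem 2.* The case $m=0$ is immediate. By induction, it suffices to show that $(\pi_A,\bar a)\equiv_{m+1}(\pi_B,\bar b)$ if, and only if, there is a bijection $g\colon A\to B$ with $(\pi_A,\bar aa)\equiv_m(\pi_B,\bar b\,g(a))$ for all $a$. Let $\psi(\bar x,x)$ range over formulae of rank at most $m$.

$(\Leftarrow)$: Literals have the same values at $\bar a$ and $\bar b$. So do $\exists x\,\psi$ and $\forall x\,\psi$, because $g$ matches their summands and factors. Every formula of rank at most $m+1$ is built from these by $\wedge$ and $\vee$.

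$(\Rightarrow)$: For $c$ in the disjoint union of $A$ and $B$, let $\psi(c)$ denote $\pi_A\llbracket\psi(\bar a,c)\rrbracket$ or $\pi_B\llbracket\psi(\bar b,c)\rrbracket$, as appropriate. Write $c\sim d$ if $\psi(c)=\psi(d)$ for all $\psi$. We have to show that each class $C$ of $\sim$ contains equally many elements of $A$ and $B$.

Fix $c\in C$. For each $d\notin C$, choose $\psi_d$ with $\psi_d(c)\ne\psi_d(d)$. Computing in the integral domain, put
$$f(y)=\prod_{d\notin C}\bigl(\psi_d(y)-\psi_d(d)\bigr).$$
Then $f$ has the constant value $f(c)\neq0$ on $C$ and vanishes elsewhere. Multiplying out expresses $f$ as a linear combination of functions $y\mapsto\psi(y)$, where $\psi$ is a possibly empty conjunction of formulae $\psi_d$. Each of these functions has the same sum over $A$ as over $B$, namely the value of $\exists x\,\psi$. The same then holds for $f$, that is,
$$|C\cap A|\cdot f(c)=|C\cap B|\cdot f(c).$$
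Cancelling $f(c)$ in a domain of characteristic zero gives $|C\cap A|=|C\cap B|$. ∎

The direction $(\Leftarrow)$ uses no assumption on $\mathcal S$, so it also gives the soundness of $BG_m$ on all semirings.

**Remark 9.** In [3], a single formula determines the $\equiv_m$-class once universes and values are bounded. The existence of such a formula can be seen without the explicit construction given there. Under these bounds there are finitely many pairs $(\pi_A,\bar a)$ with $\bar a\in A^n$, up to isomorphism. Choose $\varphi_0,\dots,\varphi_r$ of rank at most $m$ that distinguish any two inequivalent ones. Each such choice of two gives a nonzero polynomial
$$\sum_i\bigl(\pi_A\llbracket\varphi_i(\bar a)\rrbracket-\pi_B\llbracket\varphi_i(\bar b)\rrbracket\bigr)z^i.$$
Take a positive integer $k$ that is a root of none of them, and form the disjunction of $k^i$ copies of each $\varphi_i$.

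## 5 Conclusion

Both exact characterisations in [3] rest on the fact that conjunction multiplies values without raising the quantifier rank. Modulo a prime ideal, a product of separating formulae provides a winning move for Spoiler. In an integral domain, such a product isolates an equivalence class, whose size is then read off from existential formulae. For interpretations with infinitely many values, Theorem 11 below covers all completely distributive lattices. We leave open which game captures $m$-equivalence on the remaining complete lattice semirings.

## A Interpretations with infinitely many values

Nothing in this appendix is needed for Theorems 1 and 2. We first show that the hypothesis in Theorem 1(b) cannot be dropped. Recall that $HG^\infty_m$ is the homomorphism game for the set of all prime ideals.

**Proposition 10.**

1. *Every infinite complete lattice semiring has interpretations $\pi_A\equiv_1\pi_B$ on which Spoiler wins $HG^\infty_1$.*
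2. *Some complete lattice semiring has model-defining interpretations $\pi_A\not\equiv_2\pi_B$ on which Duplicator wins $HG^\infty_m$ for all $m$.*

*Proof.* In both parts, $A=\{1,2,\dots\}$ and $B=A\cup\{\star\}$, all negated relational atoms have the value $0$, and $\pi_A$ is the restriction of $\pi_B$ to $A$.

(1) Suppose that $\mathcal S$ had a finite maximal chain $0=c_0<\dots<c_k=1$. For each $r$, the element $c_{i-1}+rc_i$ is either $c_{i-1}$ or $c_i$. A prime ideal containing $c_{i-1}$ but not $c_i$ must therefore be $\{r:c_{i-1}+rc_i=c_{i-1}\}$. There would be at most $k$ prime ideals, and $\mathcal S$ would be finite by Lemma 7.

So $\mathcal S$ has an infinite chain, and hence a strictly monotone sequence $s_1,s_2,\dots$. Let $s$ be its supremum if it increases, and its infimum otherwise. For a unary relation $R$, put $\pi_B(Ri)=s_i$ and $\pi_B(R\star)=s$.

On both interpretations, each quantifier-free $\psi(x)$ agrees with the same one of $0$, $1$ and $Rx$. Adding $s$ to the sequence changes neither its supremum nor its infimum, so $\pi_A\equiv_1\pi_B$.

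If the sequence increases, apply Lemma 7 to the ideal it generates and to $u=s$. If it decreases, do the same in the dual lattice and take the complement, using the symmetry of $(*)$. Either way, some prime ideal has $s$ on one side and all $s_i$ on the other. Spoiler selects this ideal and the appropriate direction, and wins by playing $\star$.

(2) Let $\mathcal S$ consist of $\mathbb N$ and its finite subsets, ordered by inclusion. For a binary relation $E$, put $\pi_B(Exy)=\{0,y\}$ if $x,y\in A$ and $x\le y$, and $\pi_B(Exy)=\{0\}$ otherwise. The sentence $\forall x\exists y\,Exy$ has the value $\mathbb N$ in $\pi_A$ and the value $\{0\}$ in $\pi_B$.

Let $P$ be a prime ideal. If $\{0\}\notin P$, then no atom $Exy$ has its value in $P$. If $\{0\}\in P$, then at most one set $\{0,y\}$ lies outside $P$, since any two of them have the product $\{0\}$. Then only finitely many atoms have values outside $P$, and they all lie over $A$. In the first case take any bijection $A\to B$, and in the second take one that fixes the elements of these atoms. It preserves membership in $P$ for the values of all literals, and Duplicator wins by following it. ∎

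On $([0,1],\max,\min)$, part (1) has the model-defining instance $s_i=1-2^{-i}$, $s=1$ and $P=[0,1)$.

To repair the game, we give each interpretation its own threshold. For $s\not\le t$, the game $G^{s,t}_m(\pi_A,\bar a,\pi_B,\bar b)$ is played like $G^P_m$. Spoiler wins if some literal ends with a value $\ge s$ in $\pi_A$ and a value $\le t$ in $\pi_B$.

A complete lattice is *completely distributive* if
$$\prod_{i\in I}\sup U_i=\sup\Bigl\{\prod_{i\in I}u_i: u_i\in U_i\text{ for all }i\Bigr\}$$
and the dual law hold for all families of subsets $U_i$. This includes all complete chains, and it is the class of lattice semirings used in recent work on preservation theorems [5]. The proof below uses the representation of a value by its cuts, as in fuzzy set theory [16]. Treating the two sides differently is close in spirit to the homomorphism pairs of [7]. For infinitary distributivity in semiring semantics, see [4].

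**Theorem 11.** *Let $\pi_A,\pi_B$ be arbitrary interpretations in a completely distributive lattice. The following are equivalent:*

1. *Duplicator wins $G^{s,t}_m(\pi_A,\bar a,\pi_B,\bar b)$ for all $s\not\le t$;*
2. *$\pi_A\llbracket\varphi(\bar a)\rrbracket\le\pi_B\llbracket\varphi(\bar b)\rrbracket$ for all $\varphi$ of rank at most $m$.*

*Hence $m$-equivalence holds if, and only if, she wins all these games in both directions.*

*Proof.* Define $\mathbb B$-interpretations $\alpha_s$ on $A$ and $\beta_t$ on $B$ by
$$\alpha_s(L)=1\iff s\le\pi_A(L),\qquad\quad\beta_t(L)=0\iff\pi_B(L)\le t$$
for relational literals $L$. For $s\not\le t$, the game $G^{s,t}_m$ is the game $G^{\{0\}}_m$ on $\alpha_s$ and $\beta_t$. Put
$$U(\varphi(\bar a))=\{s:\alpha_s\llbracket\varphi(\bar a)\rrbracket=1\},\qquad V(\varphi(\bar b))=\{t:\beta_t\llbracket\varphi(\bar b)\rrbracket=0\}.$$

We claim that $U(\varphi(\bar a))$ is downward closed with supremum $\pi_A\llbracket\varphi(\bar a)\rrbracket$. This is clear for literals and for the constants $0$ and $1$. Disjunctions and existential quantifiers give unions, which commute with suprema. Conjunctions and universal quantifiers give intersections. For downward closed sets we have $\bigcap_iU_i=\{\prod_iu_i:u_i\in U_i\}$, so complete distributivity proves the claim. Dually, $V(\varphi(\bar b))$ has the infimum $\pi_B\llbracket\varphi(\bar b)\rrbracket$.

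The inequality in (2) therefore fails for $\varphi$ exactly when there are $s\in U(\varphi(\bar a))$ and $t\in V(\varphi(\bar b))$ with $s\not\le t$. This says that, for some $s\not\le t$, the formula $\varphi$ separates $(\bar a,\bar b)$ with respect to $\alpha_s$ and $\beta_t$. Now apply Proposition 6 on $\mathbb B$. ∎

**Corollary 12.** *On completely distributive lattices, $HG^\infty_m$ is sound for $\equiv_m$ on all interpretations.*

*Proof.* Given $s\not\le t$, Lemma 7 provides a prime ideal $P$ with $t\in P$ and $s\notin P$. A winning strategy for Duplicator in $G^P_m$ also wins $G^{s,t}_m$, so Theorem 11 applies. ∎
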